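# Tight Bounds for Private Graph Optimization Beyond Worst-Case Topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider graph optimization when the topology is public and the edge weights are $(\varepsilon,\delta)$-differentially private under the $\ell_1$ neighboring relation. Imola, Pagh and Retschmeier recently proved that minimum spanning trees and minimum-weight perfect matchings require error $\Omega(n\log(m/n)/\varepsilon)$ on *some* graph with $n$ vertices and $m$ edges, provided $\delta$ is small.

We determine the optimal error for spanning trees, up to an absolute constant, on *every* graph and for *all* $\varepsilon\le1$ and $\delta\le1/2$. For small $\delta$ it is $\Theta(\log\tau/\varepsilon)$, where $\tau$ is the number of spanning trees. For matchings we determine the worst-case error for all $\delta\le 1/2$. For small $\delta$ we also show that every bipartite graph with $N$ perfect matchings has optimal error $\Theta(\log N/\varepsilon)$.

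Finally, we close the logarithmic gap for hierarchical clustering under Dasgupta's cost. For small $\delta$, the optimal error is $\Theta(n^2\log d/\varepsilon)$ on every connected $d$-regular graph with $d\ge3$.

## 1 Introduction

The layout of a road or communication network is often common knowledge, while the load on its links is derived from sensitive individual behavior. Sealfon [Sea16] introduced edge-weight differential privacy (DP) for this situation. An analyst who wants to publish a cheap backbone, an assignment or a dendrogram has one particular network in hand. A lower bound for a specially built graph does not say how much accuracy must be lost on that network.

**Problem setting.** We study Minimum Spanning Tree (**MST**), Minimum-Weight Perfect Matching (**MWPM**) and Hierarchical Clustering (**HC**). The topology $F=(V,E)$ is a public, simple, connected graph with $n$ vertices and $m$ edges. The error of an algorithm is its expected cost minus the optimal cost, for the worst choice of weights. We write $\mathrm{err}$ for the infimum of this quantity over all $(\varepsilon,\delta)$-DP algorithms for $F$. Throughout, $0<\varepsilon\le1$ and $0\le\delta\le1/2$.

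### 1.1 Our Contributions

The dependence on the privacy parameters is described by the function
$$\Lambda(q)=\frac1\varepsilon\ln\Big(1+\frac{\varepsilon}{\varepsilon/q+\delta}\Big).$$
For $q\ge2$ we have $\Lambda(q)=\Theta\big(\varepsilon^{-1}\min\{\ln q,\ \ln(1+\varepsilon/\delta)\}\big)$.

Imola, Pagh and Retschmeier [IPR26] proved tight worst-case bounds for MST and MWPM when $\delta\le(n/m)^{\Omega(1)}$. They asked for tight bounds at larger $\delta$, for MWPM lower bounds on broad classes of topologies, and for the true error of HC between $n^2/\varepsilon$ and $n^2\log n/\varepsilon$. We answer these three questions.

Our main result (Theorem 3.1) is that on every topology
$$\mathrm{err}_{\rm MST}=\Theta(\Psi),\qquad \Psi=\max_x\sum_{e\in E}\bar x_e\,\Lambda(1/\bar x_e),\qquad \bar x_e=\min\{x_e,1-x_e\},\tag{1.1}$$
where $x$ ranges over the spanning tree polytope. The upper bound comes from adding truncated Laplace noise to the weights. Input perturbation is therefore optimal up to a constant on each individual graph. The theorem holds for all matroids.

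The table lists the consequences and our other results. Here $D$ is the largest value of $|T\setminus T'|$ over spanning trees $T,T'$, and $s$ is the number of vertices of degree other than 2.

| Problem | Topology | Previously known | This paper | Our range of $\delta$ |
|---|---|---|---|---|
| MST, MWPM | worst case | $\Theta(n\ln(m/n)/\varepsilon)$ for small $\delta$ [IPR26] | $\Theta(n\Lambda(m/n))$ | all |
| MST | any | $\Omega(D/\varepsilon)$ and $O(D\ln n/\varepsilon)$ for $\delta=0$ [HT24] | $\Theta(\Psi)$ | all |
| MST | any | as above | $\Theta(\ln\tau/\varepsilon)$ | $\le\varepsilon(\ln\tau/m)^{\Omega(1)}$ |
| MST | min-cut $\lambda\ge3$ | $\Omega(n/\varepsilon)$ if $\lambda\ge5\log n$, $\delta=O(\varepsilon/m)$ [IPR26] | $\Omega(n\Lambda(\lambda))$ | all |
| MWPM | bipartite, or $N\ge2^{\Omega(n)}$ | special graphs only | $\Theta(\ln N/\varepsilon)$ | $\le c\varepsilon\ln N/m$ |
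| HC | any | needs expansion and $\delta=O(\varepsilon/m)$ [IPR26] | $\Omega(ns/(\varepsilon+\delta))$ | all |
| HC | $d$-regular, $d\ge3$ | $\Omega(n^2/\varepsilon)$ on expanders [IPR26], $O(n^2\ln n/\varepsilon)$ [IEM+23] | $\Theta(n^2\ln d/\varepsilon)$ | $\le\varepsilon d^{-\Omega(1)}$ |

The first row also shows that the term $\ln(1/\delta)$ in [IPR26] must be read as $\ln(1+\varepsilon/\delta)$ when $\varepsilon$ is not a constant. For non-bipartite graphs with subexponentially many perfect matchings, our bounds leave a gap of $O(\ln(2+n/\ln N))$.

**Techniques.** For MST we hide a random edge set in the weights, choosing the edge probabilities from the spanning tree polytope. Submodularity guarantees a tree that collects much of the hidden weight, and privacy prevents an algorithm from finding it.

For MWPM we use logistic weights, which turn entropy into error for any family of solutions. The argument is tight when solutions can be identified by few of their edges. In bipartite graphs we obtain such an identification from the Bethe lower bound on the permanent.

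For HC, public weights force a connected dominating set to be a cluster and charge a fee for each pair of other vertices grouped together. A cheap clustering must then reveal a hidden matching.

### 1.2 Related Work

**Edge-weight private optimization.** Sealfon [Sea16] proved worst-case bounds of $\Omega(n/\varepsilon)$ and $O(n\log n/\varepsilon)$ for MST and MWPM. The upper bound $O(n\log(m/n)/\varepsilon)$ appears in [IPR26], where it is credited to a personal communication of Aamand. Hladík and Tětek [HT24] began the study of optimality on each topology. They obtained it for MST under pure DP up to a factor $O(\log n)$, and proposed extensions to approximate DP and to matchings. Truncated Laplace noise was analyzed for a single query by Geng et al. [GDGK18].

**Reconstruction attacks.** Our Lemma 2.2 is a variant of the large-alphabet attack of [IPR26]. Liu and Meng [LM26] use a similar hidden-edge argument, with the same dependence on $\varepsilon/\delta$, for cut release. Bounding the correlation between input and output coordinate by coordinate is familiar from tracing attacks [DSS+15].

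**Counting and entropy.** The link between logistic weights and counting is due to Barvinok and Samorodnitsky [BS07]; see [HJ12] for a weighted form. For $\delta=0$, the quantity $\varepsilon\Psi$ is comparable to the entropy relaxation used to count matroid bases in [AOV18]. The conditioning step in Lemma 4.4 is in the spirit of correlation rounding [RT12].

**Private hierarchical clustering.** Lower bounds of $\Omega(n^2/\varepsilon)$ for Dasgupta's cost [Das16] were proved under pure DP in [IEM+23, DGU+25] and under approximate DP in [IPR26]. Eliáš et al. [EKK+26] achieve additive error $\tilde O(n^2)$ in polynomial time, with a multiplicative factor $O(\sqrt{\log n})$. Our results, like those of [IPR26], concern purely additive error.

## 2 Preliminaries

**Solution families.** For a nonempty family $\mathcal S\subseteq2^E$, let $\mathrm{err}(\mathcal S)$ be the optimal error for minimizing $w(S)=\sum_{e\in S}w_e$ over $S\in\mathcal S$, with $w\in\mathbb R^E$. A random $S\in\mathcal S$ has *marginals* $x_e=\Pr[e\in S]$, and $P(\mathcal S)$ is the polytope of all marginal vectors. Define $\Psi(\mathcal S)$ by (1.1) with $x\in P(\mathcal S)$, where terms with $\bar x_e=0$ vanish. The family *shatters* $J\subseteq E$ if every subset of $J$ equals $S\cap J$ for some $S\in\mathcal S$.

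Entropy $H$ is measured in nats. The binary entropy $h$ satisfies $2\ln2\cdot\bar x\le h(x)\le2\bar x\ln(1/\bar x)$.

**Hierarchical clustering.** A clustering is a rooted binary tree $T$ with leaf set $V$. Its *clusters* are the leaf sets of its subtrees. Let $d_T(uv)$ be the size of the smallest cluster containing $u$ and $v$. For $w\ge0$, the cost of $T$ is $\sum_ew_e\,d_T(e)$.

**Differential privacy.** We call $\mathcal A$ *private* if $\Pr[\mathcal A(w)\in O]\le e^\varepsilon\Pr[\mathcal A(w')\in O]+\delta$ for all output sets $O$ and all $\|w-w'\|_1\le1$. Put $a=\delta/(e^\varepsilon-1)$, so that $\delta/(2\varepsilon)\le a\le\delta/\varepsilon$. Since $\delta+a=e^\varepsilon a$, iterating the definition gives group privacy in the form
$$\Pr[\mathcal A(w)\in O]+a\le e^{\varepsilon\lceil\|w-w'\|_1\rceil}\big(\Pr[\mathcal A(w')\in O]+a\big).\tag{2.1}$$
Given $k$ candidates whose scores have sensitivity $\Delta$, the exponential mechanism [MT07] is $(\varepsilon,0)$-DP and has expected error at most $2\Delta\ln k/\varepsilon$. Hence
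$$\mathrm{err}(\mathcal S)\le2\ln|\mathcal S|/\varepsilon.\tag{2.2}$$
The function $\Lambda$ is increasing, and satisfies $\delta\Lambda(q)\le1$ and $\Lambda(tq)\le t\Lambda(q)$ for $t\ge1$. In particular,
$$\varepsilon\Lambda(q)\le\ell\quad\Longrightarrow\quad\Lambda(q)\le(\ell+1)/(\varepsilon+\delta).\tag{2.3}$$

**Reconstruction attacks.** We use two limits on reconstruction. The first is standard and is proved in Appendix A.1. Let $R_0=\max\{1,\lfloor\frac1{2(\varepsilon+\delta)}\rfloor\}$, which is at least $\frac1{4(\varepsilon+\delta)}$.

**Lemma 2.1 (Hidden bits).** *Suppose a private algorithm receives one of two inputs at distance at most $R_0$, chosen by a fair coin. Any guess of the coin from its output is wrong with probability at least $1/8$. Consequently, if $\mathcal S$ shatters $J$, then $\mathrm{err}(\mathcal S)\ge|J|/(64(\varepsilon+\delta))$.*

**Lemma 2.2 (Hidden edges).** *Let $X$ contain each $e\in J$ independently with probability $p_e>0$, and put $R_e=\lfloor\Lambda(1/p_e)/2\rfloor$. Starting from fixed weights, raise (or lower) the weight of every $e\in X$ by $R_e$. If $Y$ is an edge set computed from the output of a private algorithm, then for each $e\in J$,*
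$$R_e\Pr[e\in X\cap Y]\le\frac{\Pr[e\in Y]+p_e}{2\varepsilon}.$$

*Proof.* Drop the subscripts and let $z=\Pr[e\in Y]$. Applying (2.1) to the inputs defined by $X\cup\{e\}$ and $X$, and averaging over $X$, gives $\Pr[e\in Y\mid e\in X]\le e^{\varepsilon R}(z+a)$. Thus
$$\Pr[e\in X\cap Y]\le e^{\varepsilon R}p(z+a)\le e^{\varepsilon R}(p+a)(z+p).$$
Let $\ell=\varepsilon\Lambda(1/p)$. Then $\varepsilon R\le\ell/2$ and $p+a\le p+\delta/\varepsilon=1/(e^\ell-1)$. Therefore
$$Re^{\varepsilon R}(p+a)\le\frac{\ell}{2\varepsilon}\cdot\frac1{2\sinh(\ell/2)}\le\frac1{2\varepsilon}.\qquad\square$$

## 3 Private Minimum Spanning Trees

### 3.1 A Tight Bound for Every Topology

**Theorem 3.1.** *Let $\mathcal S$ be the set of bases of a matroid, for example the spanning trees of $F$. Then $c\,\Psi(\mathcal S)\le\mathrm{err}(\mathcal S)\le2\Psi(\mathcal S)$ for an absolute constant $c>0$.*

*Proof.* The upper bound is Theorem 6.1. For the lower bound, fix $x\in P(\mathcal S)$ attaining $\Psi$, and let $D=\max_{B,B'\in\mathcal S}|B\setminus B'|$.

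*Step 1: a bound in terms of $D$.* Every subset of $B\setminus B'$ is independent, so it extends to a base using only elements of $B'$. Hence $\mathcal S$ shatters a set of size $D$, and Lemma 2.1 gives
$$D\le64(\varepsilon+\delta)\,\mathrm{err}.\tag{3.1}$$
For independent random bases $B,B'$ with marginals $x$,
$$\sum_e\bar x_e\le2\sum_ex_e(1-x_e)=2\,\mathbb E|B\setminus B'|\le2D.\tag{3.2}$$
If $\delta\ge\varepsilon$, then $\Psi\le2D/\delta\le256\,\mathrm{err}$ and we are done. So assume $\delta<\varepsilon$, in which case $D/\varepsilon\le128\,\mathrm{err}$.

*Step 2: encoding.* Let $J=\{e:0<x_e\le1/2\}$. Draw $X\subseteq J$ as in Lemma 2.2 with $p_e=x_e$, and set $R_e=0$ outside $J$. Give weight $-R_e$ to each $e\in X$ and weight zero to everything else. The optimal weight is $-f(X)$, where
$$f(X)=\max_{B\in\mathcal S}\sum_{e\in B\cap X}R_e.$$
This is a weighted matroid rank function, so it is monotone and submodular with $f(\emptyset)=0$.

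*Step 3: the optimum collects much of the hidden weight.* This is the correlation gap inequality [CCPV07], and we include the proof with constant $1/2$. The increment $\Delta_e=f(X\cup\{e\})-f(X\setminus\{e\})$ is independent of the event $e\in X$. Let $B$ be a random base with marginals $x$, independent of $X$. By monotonicity and submodularity,
$$f(B)\le f(X)+\sum_{e\in B\cap J}\Delta_e\qquad\text{and}\qquad\sum_{e\in X}\Delta_e\le f(X).$$
The two sums have the same expectation, so $\mathbb Ef(B)\le2\,\mathbb Ef(X)$. With (3.2) this gives
$$\mathbb Ef(X)\ge\frac12\sum_{e\in J}x_eR_e\ge\frac14\sum_{e\in J}x_e\Lambda(1/x_e)-D.$$

*Step 4: a private algorithm collects little.* Every base $Y$ satisfies $|Y\cap J|\le|B\cap J|+D$. Averaging over $B$ gives $|Y\cap J|\le3D$. By Lemma 2.2, the output $Y$ of a private algorithm satisfies
$$\mathbb E\sum_{e\in X\cap Y}R_e\le\frac{3D+2D}{2\varepsilon}.$$
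Subtracting this from the bound of Step 3 and using $\varepsilon\le1$, we obtain
$$\sum_{e\in J}x_e\Lambda(1/x_e)\le4\,\mathrm{err}+14D/\varepsilon.$$

*Step 5: duality.* The complements of the bases are the bases of the dual matroid. Negating the weights shows that the dual has the same optimal error. It also has the same $D$, and its polytope contains $\mathbf 1-x$. So the last inequality also bounds the terms of $\Psi$ with $x_e\ge1/2$. Altogether $\Psi\le8\,\mathrm{err}+28D/\varepsilon=O(\mathrm{err})$. $\square$

### 3.2 Consequences for Classes of Topologies

**Corollary 3.2.**

1. *If $F$ has $\tau$ spanning trees and $\delta\le\varepsilon(\ln\tau/m)^\beta$ with $0<\beta\le1$, then $\Omega(\beta\ln\tau/\varepsilon)\le\mathrm{err}_{\rm MST}\le2\ln\tau/\varepsilon$.*
2. *If $F$ has minimum cut $\lambda\ge3$, then $\mathrm{err}_{\rm MST}=\Omega(n\Lambda(\lambda))$.*
3. *For $2n\le m\le\binom n2$, the largest value of $\mathrm{err}_{\rm MST}$ over all topologies is $\Theta(n\Lambda(m/n))$.*

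*Proof.* (1) The upper bound is (2.2). Let $x$ be the marginals of a uniform spanning tree, so that $\sum_eh(x_e)\ge\ln\tau$. Put $u=\ln\tau/m$. Since $h(x)\le2\sqrt{\bar x}$, the edges with $\bar x_e\le u^2/16$ contribute at most $\frac12\ln\tau$ to this sum. Every other edge has $\bar x_e+\delta/\varepsilon\le5\bar x_e^{\beta/2}$, and so
$$\varepsilon\,\bar x_e\Lambda(1/\bar x_e)\ge\bar x_e\ln\big(1+\tfrac15\bar x_e^{-\beta/2}\big)\ge\tfrac{\beta}{10}\bar x_e\ln(1/\bar x_e)\ge\tfrac\beta{20}h(x_e).$$
Hence $\Psi\ge\beta\ln\tau/(40\varepsilon)$.

(2) Doubling every edge gives a $2\lambda$-edge-connected multigraph. By the Nash-Williams–Tutte theorem it has $\lambda$ edge-disjoint spanning trees. Their average $x$ has $x_e\le2/\lambda\le2/3$, so $\bar x_e\ge x_e/2$. Thus $\Psi\ge\frac{n-1}2\Lambda(\lambda/2)\ge\frac{n-1}4\Lambda(\lambda)$.

(3) There is a graph with $n$ vertices, $m$ edges and minimum cut $\lfloor2m/n\rfloor$ [Har62]. Part 2 gives the lower bound, and Theorem 6.1 gives the upper bound. $\square$

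## 4 Private Perfect Matchings

### 4.1 Worst-Case Topologies

**Theorem 4.1.** *For even $n$ and $2n\le m\le\binom n2$, the largest value of $\mathrm{err}_{\rm MWPM}$ over all topologies with a perfect matching is $\Theta(n\Lambda(m/n))$.*

*Proof.* The upper bound is Theorem 6.1. For the lower bound we use the block topology of [IPR26]. Let $q=\lfloor m/n\rfloor$, so that $\Lambda(q)\ge\Lambda(m/n)/2$. Take $t=\lfloor n/(2q)\rfloor$ disjoint copies of $K_{q,q}$, and note that $n/4\le tq\le n/2$. Pair up the remaining vertices and connect the graph. This uses at most $m/2+n\le m$ edges, and we add arbitrary edges to reach $m$.

Each block contains $\lfloor q/2\rfloor$ disjoint 4-cycles. Choosing one edge from each gives a shattered set of size at least $n/12$. If $\varepsilon\Lambda(q)\le100$, then Lemma 2.1 and (2.3) finish the proof.

Otherwise, draw $X$ from the block edges with $p=1/q$. Give its edges weight $-R$, where $R=\lfloor\Lambda(q)/2\rfloor\ge0.49\Lambda(q)$, and give all other edges weight zero. An edge of $X$ touches no other edge of $X$ with probability $(1-1/q)^{2q-2}\ge e^{-2}$. These isolated edges extend to a perfect matching, so the expected optimum is at most $-e^{-2}Rn/4$. By Lemma 2.2, a private matching has expected weight at least $-n/(2\varepsilon)$. The difference is at least $n\Lambda(q)/100$. $\square$

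### 4.2 General Topologies

**Theorem 4.2.** *There is an absolute constant $c>0$ with the following property. Let $F$ have $N\ge2$ perfect matchings. Put $L=\ln N$ if $F$ is bipartite, and $L=\ln N/\ln(2+n/\ln N)$ otherwise. If $\delta\le c\varepsilon L/m$, then*
$$cL/\varepsilon\le\mathrm{err}_{\rm MWPM}\le2\ln N/\varepsilon.$$

The bounds match whenever $N\ge2^{\Omega(n)}$. This includes every bridgeless cubic graph [EKK+11].

The proof uses two lemmas that hold for any family $\mathcal S$. Define
$$\Gamma=\sup\Big(H(S\cap J)-\sum_{e\in J}\bar x_e\Big),$$
where the supremum is over all $J\subseteq E$ and all random $S\in\mathcal S$, and $x$ denotes the marginals of $S$.

**Lemma 4.3.** *For an absolute constant $c_0>0$, we have $\mathrm{err}(\mathcal S)\ge\frac{c_0}\varepsilon(\Gamma-m\delta/\varepsilon)$.*

*Proof.* Fix $J$ and a random $S$ with marginals $x$. Let $J_1=\{e\in J:x_e>1/2\}$, and for a solution $Y$ let $U_Y=(Y\cap J)\,\triangle\,J_1$.

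For $e\in J$, let $g_e$ be independent variables with $\Pr[g_e\le t]=1/(1+e^{-t-1})$. These are logistic variables with mean $-1$. With $b=c_0/\varepsilon$, set $w_e=bg_e$ on $J_1$, $w_e=-bg_e$ on $J\setminus J_1$, and $w_e=0$ elsewhere. Then $w(Y)=b\,g(J_1)-b\,g(U_Y)$, so the task is to maximize $g(U_Y)$.

*The optimum.* Every nonempty $\mathcal U\subseteq2^J$ satisfies
$$\mathbb E\max_{U\in\mathcal U}g(U)\ge\ln\sum_{U\in\mathcal U}e^{-|U|}.\tag{4.1}$$
This inequality comes from [BS07, HJ12], and Appendix A.2 gives the proof. Take $\mathcal U=\{U_Y:Y\in\mathcal S\}$. By the Gibbs variational inequality, the right side is at least
$$H(U_S)-\mathbb E|U_S|=H(S\cap J)-\sum_{e\in J}\bar x_e.$$

*A private algorithm.* Let $Y$ be its output. Fix $e\in J$, write $g=g_e$, and put $\pi(t)=\Pr[e\in U_Y\mid g=t]+a$. By (2.1) and $\varepsilon\le1$,
$$\pi(t)\le e^{1+c_0|t-t'|}\pi(t').$$
Let $K=\inf_{t<0}\pi(t)e^{-c_0t}$. Then $\pi(t)\ge Ke^{c_0t}$ for $t<0$, and $\pi(t)\le Ke^{1+c_0t}$ for $t>0$. Writing $g_\pm$ for the positive and negative parts of $g$, we get
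$$\mathbb E[g\,\pi(g)]\le K\big(\mathbb E[g_+e^{1+c_0g}]-\mathbb E[g_-e^{c_0g}]\big).$$
We have $\mathbb Eg_+=\ln(1+e^{-1})<e^{-1}$ and $\mathbb Eg_->1$, so the bracket is negative at $c_0=0$. By dominated convergence it is negative for some absolute $c_0>0$, which we now fix. Since $\mathbb Eg=-1$, it follows that $\mathbb E[g\,\mathbf 1\{e\in U_Y\}]\le a$. Summing over $J$ gives $\mathbb Eg(U_Y)\le m\delta/\varepsilon$, and comparing with the optimum proves the lemma. $\square$

The next lemma shows that $\Gamma$ is large even when the marginal sum exceeds the entropy. Only the logarithm of their ratio is lost.

**Lemma 4.4.** *Let $S\in\mathcal S$ be random and let $J\subseteq E$. Put $\eta=H(S\cap J)>0$ and $\nu=\sum_{e\in J}\bar x_e$. Then $\Gamma=\Omega\big(\eta/\ln(2+\nu/\eta)\big)$.*

*Proof.* We show by induction on $t\ge0$, for all distributions of $S$ at once, that
$$\eta\le(6t+1)\Gamma+0.9^t\nu.$$
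Taking $t=\lceil10\ln(2+2\nu/\eta)\rceil$ makes the last term at most $\eta/2$, which proves the lemma.

The case $t=0$ is the definition of $\Gamma$. For $t\ge1$, start with $I=\emptyset$. While some $e\in J\setminus I$ satisfies $H(\mathbf 1\{e\in S\}\mid S\cap I)\ge1.2\,\bar x_e$, add it to $I$. When this stops, the chain rule gives $H(S\cap I)\ge1.2\sum_{e\in I}\bar x_e$. Hence $H(S\cap I)\le6\Gamma$.

Let $x'$ be the marginals conditioned on $S\cap I$. For $e\in I$ we have $\bar x'_e=0$. For $e\in J\setminus I$,
$$2\ln2\cdot\mathbb E\bar x_e'\le\mathbb Eh(x'_e)<1.2\,\bar x_e,$$
so $\mathbb E\bar x'_e\le0.9\,\bar x_e$. Apply the induction hypothesis to each conditional distribution and average:
$$\eta=H(S\cap I)+H(S\cap J\mid S\cap I)\le6\Gamma+(6t-5)\Gamma+0.9^t\nu.\qquad\square$$

*Proof of Theorem 4.2.* By (2.2) and Lemma 4.3, it suffices to show $\Gamma=\Omega(L)$. Let $M$ be a uniform perfect matching, with marginals $x$. For a general graph, apply Lemma 4.4 with $J=E$, where $\eta=\ln N$ and $\nu\le n/2$.

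Now let $F$ be bipartite, and put $\sigma(t)=-t\ln t+(1-t)\ln(1-t)$. We use two known facts:

- For every $x$ in the perfect matching polytope of a bipartite graph, $\ln N\ge\sum_e\sigma(x_e)$. This is due to Gurvits [Gur11], building on Schrijver [Sch98].
- The function $\Sigma(p)=\sum_i\sigma(p_i)$ is concave on probability vectors. This is due to Vontobel [Von13].

Let $u_j$ be the uniform vector on the first $j$ coordinates. Then $\Sigma(u_j)=\ln j+(j-1)\ln(1-1/j)$. This is zero for $j\le2$, and at least $\ln3-1>1/11$ for $j\ge3$. A non-increasing probability vector $p$ is a convex combination $\sum_j\alpha_ju_j$, so concavity gives
$$\sum_{i\ge3}p_i\le\sum_{j\ge3}\alpha_j\le11\,\Sigma(p).$$
At each vertex, sort the incident edges by decreasing $x_e$ and put all but the first two into $J$. Summing the last inequality over the vertices gives $\sum_{e\in J}x_e\le22\ln N$.

The graph $(V,E\setminus J)$ has maximum degree at most two. So the perfect matchings with a given intersection with $J$ form a class of size $2^r$, obtained by switching $r$ disjoint cycles independently. There are two cases.

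- *Some class has $2^r\ge\sqrt N$.* Take a uniform member of that class, and one edge from each of its cycles. The definition of $\Gamma$ gives $\Gamma\ge r(\ln2-\frac12)=\Omega(\ln N)$.
- *Every class is smaller than $\sqrt N$.* Then $H(M\cap J)\ge\frac12\ln N$. Lemma 4.4 applies with $\nu/\eta\le44$, and again $\Gamma=\Omega(\ln N)$. $\square$

## 5 Private Hierarchical Clustering

**Theorem 5.1.** *Let $n\ge12$.*

1. *If $F$ has $s$ vertices of degree other than 2, then $\mathrm{err}_{\rm HC}=\Omega(ns/(\varepsilon+\delta))$.*
2. *If $F$ is $d$-regular with $d\ge3$, then $\mathrm{err}_{\rm HC}=\Omega(n^2\Lambda(d))$.*

Part 2 matches Theorem 6.2 when $\delta\le\varepsilon d^{-\Omega(1)}$. In particular, the optimal error on the complete graph is then $\Theta(n^2\ln n/\varepsilon)$.

Part 1 implies the bound $\Omega(n\phi/(\varepsilon d_{\max}))$ of [IPR26], where $\phi\ge8n$ is the size of the smallest balanced cut. Indeed, $2\phi\le2m\le2n+s\,d_{\max}$ gives $s\ge\phi/d_{\max}$.

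### 5.1 Forcing Clusters with Public Weights

Fix disjoint vertex sets, each inducing a connected subgraph. Call a tree *good* if each of these sets is one of its clusters.

**Lemma 5.2.** *Let $w\ge0$ be drawn from a finitely supported distribution, and suppose it vanishes on the edges inside each fixed set. Suppose that every private algorithm returning only good trees pays, in expectation, at least $\alpha$ more than the best good tree. Then $\mathrm{err}_{\rm HC}\ge\alpha$.*

*Proof.* Let $M$ exceed the cost of every tree under every $w$ in the support. Obtain $w^+$ from $w$ by giving weight $M$ to all edges inside the fixed sets. Let $\kappa$ be the sum of the optimal unit-weight costs of the induced subgraphs.

Restricting a tree to a fixed set $Q$ can only decrease $d_T$, so every tree pays at least $M\kappa$ on the heavy edges. If $Q$ is not a cluster, the smallest cluster containing $Q$ has a vertex outside $Q$. By connectivity, an edge inside $Q$ is split at that cluster, and its value of $d_T$ strictly decreases under restriction. So a tree that is not good pays at least $M(\kappa+1)$. A good tree can be rearranged inside the fixed sets to pay exactly $M\kappa$ on the heavy edges, without changing its cost under $w$.

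Given a private algorithm, run it on $w^+$ and replace any output that is not good by a fixed good tree. The resulting algorithm is private. By the previous paragraph, its excess over the best good tree under $w$ is at most the error of the original algorithm on $w^+$. $\square$

### 5.2 The Reconstruction Attacks

*Proof of Theorem 5.1(1).* Karpov [Kar12] showed that a connected graph with $s$ vertices of degree other than 2 has a spanning tree $B$ with at least $s/4$ leaves. Let $v$ be a centroid of $B$. Each component of $B-v$ has at most $n/2$ vertices, so the components can be divided into two groups with at least $n/3-1\ge n/4$ vertices each.

One group contains at least $s/8$ leaves of $B$. Let $U$ be the set of these leaves, and let $C$ consist of $v$ and the rest of that group. Let $Q_1,\dots,Q_t$ be the components in the other group. Call the sets $Q_j$ and the singletons of $U$ *pieces*. We apply Lemma 5.2 to $C$ and the pieces.

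Each piece $Q$ is joined to $C$ by one edge of $B$, whose weight we denote by $\omega_Q$. Set $\omega_{Q_j}=|Q_j|R_0/2$. For $u\in U$, draw $\omega_u$ independently and uniformly from $\{0,R_0\}$. All other weights are zero.

Given a good tree, order the pieces by the size of the smallest cluster containing both the piece and $C$, breaking ties in a fixed way. These clusters are nested, so the cost is at least
$$\sum_Q\omega_Q(|C|+|Q|)+\sum_{Q'\text{ before }Q}\omega_Q|Q'|.$$
For any order, this value is attained by attaching the pieces to $C$ one at a time. Ordering by decreasing $\omega_Q/|Q|$ minimizes the term of every pair simultaneously, which is Smith's scheduling rule [Smi56].

The two possible terms for a pair $(u,Q_j)$ are $\omega_u|Q_j|$ and $|Q_j|R_0/2$. The better order therefore reveals $\omega_u$, and the worse order costs $|Q_j|R_0/2$ more. By Lemma 2.1, a private algorithm picks the worse order with probability at least $1/8$. Its expected excess is at least $\frac s8\cdot\frac n4\cdot\frac{R_0}{16}$. $\square$

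*Proof of Theorem 5.1(2).* By part 1 and (2.3), we may assume that $\varepsilon\Lambda(d)$ exceeds a large absolute constant. Since $\varepsilon\Lambda(d)\le\ln(1+d)$, both $d$ and $n$ are then large.

A connected graph of minimum degree $d$ has a connected dominating set of size at most $(1+o_d(1))\,n\ln(d+1)/(d+1)$ [CWY00]. By adding vertices, we obtain a connected dominating set $C$ with $|C|=\lceil n/4\rceil$. We apply Lemma 5.2 to $C$. Let $U=V\setminus C$, and let $J$ be the set of edges inside $U$. Then $|J|\ge nd/2-d|C|\ge nd/8$.

*Encoding.* For each $u\in U$, choose one edge from $u$ to $C$ and give it the public weight $W=|C|/(2\varepsilon)$. Draw $X\subseteq J$ as in Lemma 2.2 with $p=1/(32d)$, and give its edges weight $R=\lfloor\Lambda(32d)/2\rfloor$. All other weights are zero. Put $\mu=\mathbb E|X|$, so that $\mu\ge n/256$.

*Decoding.* In a good tree, let $G_1,\dots,G_t$ be the vertex sets that successively join $C$ on the way to the root. They partition $U$. The edges of weight $W$ cost exactly
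$$W\sum_i|G_i|\Big(|C|+\sum_{j\le i}|G_j|\Big)=K+W\sum_i\binom{|G_i|}2,$$
where $K=W\big(|U||C|+\binom{|U|+1}2\big)$ does not depend on the tree. Let $Y$ be the set of edges of $J$ with both ends in the same $G_i$. Every edge of $J\setminus Y$ has $d_T\ge|C|$, so the total cost is at least
$$K+W|Y|+R|C|\big(|X|-|X\cap Y|\big).$$
For a private algorithm, Lemma 2.2 gives $R|C|\,\mathbb E|X\cap Y|\le W(\mathbb E|Y|+\mu)$. Its expected cost is therefore at least $K+(R|C|-W)\mu$.

*The optimum.* An edge of $X$ touches another edge of $X$ with probability at most $2dp=1/16$. Take as the sets $G_i$ the isolated edges of $X$, together with the remaining vertices of $U$ as singletons. This good tree has expected cost at most $K+(W+2R+Rn/16)\mu$.

Since $2+n/16\le|C|/2$, the two costs differ by at least $\mu|C|(R/2-1/\varepsilon)$. This is $\Omega(n^2\Lambda(d))$, because $R\ge\Lambda(d)/2-1$ and $\varepsilon\Lambda(d)$ is large. $\square$

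## 6 Algorithms Matching the Lower Bounds

Let $Z_e$ be independent truncated Laplace variables, with density $\varepsilon(a+\frac12)e^{-\varepsilon|t|}$ on $[-\theta,\theta]$, where $\theta=\frac1\varepsilon\ln(1+\frac1{2a})$. For $\delta=0$ this is ordinary Laplace noise.

**Theorem 6.1.** *For every family $\mathcal S$, returning a minimizer of $w+Z$ is $(\varepsilon,\delta)$-DP and has error at most $2\Psi(\mathcal S)$. If all solutions have at most $n\le m$ edges, then $\Psi(\mathcal S)\le2n\Lambda(m/n)$.*

*Proof. Privacy.* Let $v_e=|w_e-w'_e|$, with $\sum_ev_e\le1$. On the support of $w'+Z$, the density of $w+Z$ is at most $e^\varepsilon$ times that of $w'+Z$. The probability that $w+Z$ leaves this support is zero if $\delta=0$. Otherwise it is at most
$$\sum_e\int_{\theta-v_e}^{\theta}\varepsilon(a+\tfrac12)e^{-\varepsilon t}\,dt=\sum_ea(e^{\varepsilon v_e}-1)\le\sum_e\delta v_e\le\delta.$$

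*Error.* Let $S$ be the output, with marginals $x$, and let $S^*$ be optimal for $w$. Then $w(S)-w(S^*)\le Z(S^*)-Z(S)$. Since $\mathbb EZ_e=0$, the error is at most
$$\sum_e\mathbb E[-Z_e\mathbf 1\{e\in S\}],$$
and each summand also equals $\mathbb E[Z_e\mathbf 1\{e\notin S\}]$. One of these two events has probability $y=\bar x_e$. By the symmetry of $Z_e$, the summand is at most
$$\int_0^\theta\min\{y,\Pr[Z_e>t]\}\,dt=\int_0^{1/2}\frac{\min\{y,p\}}{\varepsilon(p+a)}\,dp\le\frac{2y}\varepsilon\int_0^{1/2}\frac{dp}{p+y+a}\le2y\Lambda(1/y).$$
The equality substitutes $p=\Pr[Z_e>t]=(a+\frac12)e^{-\varepsilon t}-a$, and the last step uses $2a\ge\delta/\varepsilon$. Summing over $e$ gives at most $2\Psi$.

Finally, the properties of $\Lambda$ in Section 2 give $y\Lambda(1/y)\le(y+1/q)\Lambda(q)$ for every $q\ge1$. Summing with $q=m/n$ proves the last claim. $\square$

For HC we combine the exponential mechanism with input perturbation. The algorithm is not efficient.

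**Theorem 6.2.** *Every topology admits an $(\varepsilon,0)$-DP algorithm for HC with error $O(n^2\ln(2+m/n)/\varepsilon)$.*

*Proof.* Let $k=\lceil m/n\rceil$ and $\rho_T(uv)=\lceil k\,d_T(uv)/n\rceil\in\{1,\dots,k\}$. The *type* of $T$ is the restriction of $\rho_T$ to $E$.

We count types using the classical relation between dendrograms and minimum spanning trees [GR69]. Clusters that share a vertex are nested, so $\rho_T(uv)\le\max\{\rho_T(uz),\rho_T(zv)\}$. Let $B$ be a minimum spanning tree of $F$ under $\rho_T$. For $uv\in E$, this inequality shows that $\rho_T(uv)$ is at most the largest value on the $u$–$v$ path in $B$. Minimality of $B$ gives the reverse inequality. So a type is determined by $B$ and the values on $B$, and the number of types is at most
$$\binom m{n-1}k^{n-1}=\exp\big(O(n\ln(2+m/n))\big).$$

The algorithm has two steps, each with privacy budget $\varepsilon/2$.

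1. Select a type with the exponential mechanism, scoring each type by its cheapest tree. The score has sensitivity at most $n$, so this step loses $O(n^2\ln(2+m/n)/\varepsilon)$ in expectation.
2. Add Laplace noise $Z'_e$ of scale $2/\varepsilon$ to each weight, and return the tree of the selected type with least noisy cost. Trees of one type satisfy $|d_T(e)-d_{T'}(e)|\le n/k$ for all $e\in E$. This step therefore loses at most $\frac nk\sum_e\mathbb E|Z'_e|\le2n^2/\varepsilon$. $\square$

## 7 Conclusion and Future Work

We have characterized the error of private MST on every topology, for all $\varepsilon\le1$ and $\delta\le1/2$. For small $\delta$, we have done the same for MWPM on bipartite graphs and for HC on regular graphs of degree at least three.

We do not know whether MWPM has error $\Theta(\ln N/\varepsilon)$ on every non-bipartite graph. Our proof would extend if the estimate $\sum_{e\in J}x_e=O(\ln N)$ from Section 4.2 held there. For MWPM and HC on a given topology, the exact dependence on large $\delta$ is also open.

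## A Omitted Proofs

### A.1 Proof of Lemma 2.1

Let $p$ and $p'$ be the probabilities of an event under two neighboring inputs. Adding $p\le e^\varepsilon p'+\delta$ and $1-p'\le e^\varepsilon(1-p)+\delta$ gives
$$p-p'\le\frac{e^\varepsilon-1+2\delta}{e^\varepsilon+1}\le\min\{\varepsilon+\delta,\ 3/4\}.$$
Either $R_0=1$ or $R_0(\varepsilon+\delta)\le1/2$. In both cases, inputs at distance at most $R_0$ give outputs at total variation distance at most $3/4$. Any guess is therefore wrong with probability at least $1/8$.

If $J$ is shattered, give its elements independent uniform weights $\pm R_0/2$, and give all other elements weight zero. An optimal solution contains exactly the negative elements of $J$. A private algorithm misplaces each element of $J$ with probability at least $1/8$, and each mistake costs $R_0/2$. The error is at least $|J|R_0/16\ge|J|/(64(\varepsilon+\delta))$. $\square$

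### A.2 Proof of Inequality (4.1)

We use induction on $|J|$, and the case $J=\emptyset$ is trivial. Pick $j\in J$. Let $\mathcal U_0$ consist of the members of $\mathcal U$ that avoid $j$, and let $\mathcal U_1$ consist of the remaining members with $j$ removed. If one of these families is empty, the claim follows from the induction hypothesis and $\mathbb Eg_j=-1$.

Otherwise let $M_i=\max_{U\in\mathcal U_i}g(U)$. Integrating the logistic tail gives $\mathbb E(g_j+t)_+=\ln(1+e^{t-1})$. Hence
$$\mathbb E_{g_j}\max\{M_0,\ M_1+g_j\}=\ln\big(e^{M_0}+e^{M_1-1}\big).$$
The right side is convex and increasing in $(M_0,M_1)$. Jensen's inequality and the induction hypothesis for $\mathcal U_0$ and $\mathcal U_1$ give (4.1). $\square$
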